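\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\cD}{{\mathcal D}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\lin}{span}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[$p$-Adic wavelet frames and Riesz bases]
{Structure and rank of $p$-adic\\ wavelet frames and Riesz bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe all compactly supported wavelet frames in $L^2(\bQ_p)$. Each of them
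is attached to an orthogonal multiresolution analysis of finite multiplicity, and
for test functions the optimal frame bounds are given by a finite matrix
inequality. The number of generators of a wavelet Riesz basis is shown to be
divisible by $p-1$ whenever the generators have a finite first moment. No weaker
moment condition suffices: for every $p$, a single function can generate a Riesz
basis with bounds arbitrarily close to~$1$.
\end{abstract}

\maketitle

\section{Introduction}
\label{s1}

On the real line, the link between wavelets and multiresolution analysis (MRA) is
understood in both directions. The scheme of S.~Mallat and Y.~Meyer~\cite{Ma},
\cite{Me} turns an MRA into a wavelet basis. Conversely,
P.-G.~Lemari\'e-Rieusset~\cite{Le} and P.~Auscher~\cite{Au} showed that a
sufficiently regular and localized orthonormal wavelet comes from an MRA. Without
localization, even the number of generators is no longer that of an MRA: by a
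theorem of X.~Dai, D.~Larson and D.~Speegle~\cite{DLS}, one function is enough for
any expansive dilation.

For the field $\bQ_p$, mainly the first direction has been explored.
S.~Kozyrev~\cite{Ko} constructed the $p$-adic Haar basis, which has $p-1$
generators. Its set of shifts $I_p$ is not a group, and for this reason J.~J.~and
R.~L.~Benedetto~\cite{BB} replaced the shifts by other operators in their theory of
wavelet sets. V.~Shelkovich and M.~Skopina~\cite{SS} introduced $p$-adic MRAs with
the shifts $I_p$. S.~Albeverio, S.~Evdokimov and M.~Skopina~\cite{AES} characterized
the test functions generating an MRA and proved that compactly supported wavelet
functions of an MRA generate a frame. Riesz bases were then obtained from special
MRAs in~\cite{ES1} and~\cite{AES2}, biorthogonal bases were studied in~\cite{KS},
and tight frames in~\cite{LV}. The main result in the converse direction is due to
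Evdokimov and Skopina~\cite{ES2}: an \emph{orthonormal} basis with
\emph{band-limited} generators is a modification of the Haar basis, and the number
of its generators is divisible by $p-1$. Bases without compact support are
considered in~\cite{Ev}.

In this paper we settle two questions for systems that need be neither orthogonal
nor band-limited. The first is which compactly supported functions generate a
wavelet frame. We prove a converse to the frame theorem of~\cite{AES}: every such
frame determines an orthogonal MRA of finite multiplicity, and it is obtained from
the orthonormal wavelets of that MRA by a surjective convolution operator
(Theorem~\ref{t-frames}). It is a Riesz basis exactly when it has the least number
of generators that the MRA allows. The MRAs that occur are listed in
Section~\ref{s2}. For test functions, the frame property and the optimal bounds
are decided by one finite matrix inequality (Theorem~\ref{t-lmi}).

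The second question is how many generators a wavelet basis can have. We show that
the number of generators of a Riesz basis is divisible by $p-1$ as soon as
$\int|x|_p|\psi(x)|^2dx<\infty$ for each generator $\psi$ (Theorem~\ref{t-index}).
No smoothness is needed. The weight $|x|_p$ is the exact threshold: with any weaker
weight, every number of generators occurs (Theorem~\ref{t-exist} and
Corollary~\ref{c-sharp}). In particular, for every $p$ there is a single
band-limited wavelet, with the ordinary shifts $I_p$, whose Riesz bounds are as
close to $1$ as we please. So the theorem of~\cite{ES2} fails under an arbitrarily
small relaxation of orthogonality. We do not classify the orthonormal bases
satisfying no decay condition; see Remark~\ref{r-open}.

Several ideas come from elsewhere. The isometries of Section~\ref{s2} satisfy the
Cuntz relations, whose role in wavelet theory is developed in~\cite{BJ}, and the
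MRAs built there are $p$-adic forms of those of Alpert~\cite{Al} and of Micchelli
and Xu~\cite{MX}. The index count of Section~\ref{s3} is the one behind
$K_0(\mathcal O_p)=\bZ/(p-1)\bZ$, see~\cite{Cu}. The convolution operators of
Section~\ref{s4} are Popescu's multi-analytic operators~\cite{Po}.
Section~\ref{s5} uses the storage function method of Willems~\cite{Wi}.
Section~\ref{s6} combines a Cantor--Bernstein construction, as in~\cite{DLS}, with
the perturbation argument of Duffin and Eachus~\cite{DE}. Apart from standard
functional analysis, all proofs are given in full.

We follow the notation of~\cite{VVZ}. The disc $\{x:|x-a|_p\le p^\gamma\}$ is
denoted by $B_\gamma(a)$, and $\bZ_p=B_0(0)$ has Haar measure~$1$. We regard
$L^2(\bZ_p)$ as a subspace of $L^2(\bQ_p)$ and write $\mathbf 1_E$ for the
characteristic function of a set $E$. The set
$$
I_p=\{k/p^n:\ n\ge0,\ 0\le k<p^n\}
$$
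contains one point of each disc of radius~$1$. The Fourier transform is
$\widehat f(\xi)=\int\chi_p(\xi x)f(x)\,dx$, where $\chi_p(x)=e^{2\pi i\{x\}_p}$.
A function is \emph{band-limited} if $\widehat f$ has compact support, or
equivalently if $f$ is $p^n$-periodic for some $n$. The orthogonal projection onto
the $p^n$-periodic functions is denoted by $P_n$; it takes averages over the discs
of radius $p^{-n}$. The space of $p^n$-periodic functions supported on $\bZ_p$ is
denoted by $\cD_0^n$. A \emph{test function} is a compactly supported band-limited
function. Put
$$
f_{j,a}(x)=p^{j/2}f(p^{-j}x-a),\qquad j\in\bZ,\ a\in I_p.
$$
A vector-function $\Psi=(\psi^{(1)},\dots,\psi^{(r)})$ with components in
$L^2(\bQ_p)$ has \emph{rank} $r$ and \emph{generates} the system
$\{\psi^{(\nu)}_{j,a}\}$; we write $|\Psi|^2=\sum_\nu|\psi^{(\nu)}|^2$. A system
$\{f_n\}$ is a \emph{frame} with bounds $A,B>0$ if
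$A\|f\|^2\le\sum|\langle f,f_n\rangle|^2\le B\|f\|^2$ for all $f$. It is a
\emph{Riesz basis} with these bounds if it is complete and
$A\|c\|^2\le\|\sum c_nf_n\|^2\le B\|c\|^2$ for all finite sequences $c$.
Equivalently, the synthesis operator $c\mapsto\sum c_nf_n$ is bounded on $\ell^2$
and surjective in the first case, and bounded and invertible in the second.

\section{Multiresolution analysis}
\label{s2}

For $k=0,\dots,p-1$ consider the unitary operators
$$
S_kf(x)=p^{1/2}f\Big(\frac{x-k}{p}\Big)
$$
on $L^2(\bQ_p)$. Since $S_k$ maps $L^2(\bZ_p)$ onto $L^2(k+p\bZ_p)$, we have
\begin{equation}
\label{cuntz}
L^2(\bZ_p)=S_0L^2(\bZ_p)\oplus\dots\oplus S_{p-1}L^2(\bZ_p).
\end{equation}
The adjoint of $S_k|_{L^2(\bZ_p)}$ is $R_kf(x)=p^{-1/2}f(k+px)$, $x\in\bZ_p$, and
$f=\sum_kS_kR_kf$ for $f\in L^2(\bZ_p)$.

Let $\bF$ be the set of finite words in the letters $0,\dots,p-1$, including the
empty word $\varnothing$. For a word $w=k_0\dots k_{j-1}$ of length $|w|=j$ put
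$S_w=S_{k_0}\cdots S_{k_{j-1}}$ and $R_w=R_{k_{j-1}}\cdots R_{k_0}$. Then
$S_wf=f_{j,k/p^j}$, where $k=\sum k_ip^i$. The set $I_p$ is the disjoint union of
the sets $(I_p+k)/p^j$, $0\le k<p^j$. Hence, for $j\ge0$ and $l\in\bZ$,
\begin{equation}
\label{split}
\{f_{l+j,a}:\ a\in I_p\}=\{(S_wf)_{l,b}:\ |w|=j,\ b\in I_p\}
\end{equation}
as indexed families. So, as observed in~\cite{ES2}, a generator $\psi$ may be
replaced by the $p^N$ functions $S_w\psi$, $|w|=N$, without changing the wavelet
system. If $\psi$ is supported on $B_N(0)$, these functions are supported on
$\bZ_p$.

\begin{definition}
\label{d-mra}
Closed subspaces $V_j\subset L^2(\bQ_p)$, $j\in\bZ$, form a \emph{local MRA of
multiplicity $m$} if

(a) $V_j\subset V_{j+1}$;

(b) the union of the $V_j$ is dense;

(c) their intersection is $\{0\}$;

(d) $f\in V_j$ if and only if $f(p^{-1}\cdot)\in V_{j+1}$;

(e) $V_0$ has an orthonormal basis consisting of the $I_p$-shifts of $m$ functions
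supported on $\bZ_p$.

A subspace $X\subset L^2(\bZ_p)$ is called \emph{refinable} if
$0<\dim X<\infty$ and $R_kX\subset X$ for all $k$.
\end{definition}

A local MRA is orthogonal by definition. An MRA in the sense of~\cite{AES} whose
scaling function is supported on $B_N(0)$ becomes a local one when $V_j$ is
replaced by $V_{j+N}$; this follows from~\eqref{split}.

\begin{theorem}
\label{t-mra}
The rule $X=V_0\cap L^2(\bZ_p)$ is a bijection between local MRAs of multiplicity
$m$ and refinable spaces of dimension $m$. If $s=(p-1)m$ and
$\theta^{(1)},\dots,\theta^{(s)}$ is an orthonormal basis for
$(\bigoplus_kS_kX)\ominus X$, then the functions $S_w\theta^{(\mu)}$, $w\in\bF$,
form an orthonormal basis for $L^2(\bZ_p)\ominus X$, and
$(\theta^{(1)},\dots,\theta^{(s)})$ generates an orthonormal basis for $L^2(\bQ_p)$.
\end{theorem}

We call the $\theta^{(\mu)}$ \emph{wavelet functions} of $X$.

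\begin{proof}
Let $X\subset L^2(\bZ_p)$ be any subspace of dimension $m\ge1$. Define the spaces
$V_j$ by (d) and (e), using an orthonormal basis of $X$. By~\eqref{split}, for
$j\ge0$ the space $V_j$ is the orthogonal sum of the $I_p$-shifts of
$X_j=\bigoplus_{|w|=j}S_wX$. So (a) is equivalent to $X\subset X_1$, which
by~\eqref{cuntz} means that $X$ is refinable. Assume that this is the case.

We claim that $\mathbf 1_{\bZ_p}\in X$. A nonzero element of $X$ has a nonzero
integral over some disc. Applying a suitable $R_w$, we find $f\in X$ with
$\int f=1$. The operator $R=p^{-1/2}\sum_kR_k$ is a contraction, it preserves
integrals, and $R^ng$ is constant on $\bZ_p$ for $g\in\cD_0^n$. Hence
$R^nf\to\mathbf 1_{\bZ_p}$, which proves the claim. Thus $V_j$ contains all
$p^j$-periodic functions, and (b) follows.

Let $f$ be supported on $B_N(0)$, let $\phi\in X$ and $n\ge N$. Then
$\langle f,\phi_{-n,a}\rangle=0$ for $a\ne0$, while
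$$
|\langle f,\phi_{-n,0}\rangle|^2\le\|f\|^2\int_{B_{N-n}(0)}|\phi|^2\to0,
\qquad n\to\infty.
$$
So the orthogonal projections onto $V_{-n}$ tend to zero strongly, which gives~(c).

Finally, $X_{j+1}\ominus X_j=\bigoplus_{|w|=j}S_w(X_1\ominus X)$ and
$X_j\supset\cD_0^j$. This gives the basis for $L^2(\bZ_p)\ominus X$. The functions
$\theta^{(\mu)}_{j,a}$, $a\in I_p$, form an orthonormal basis for
$V_{j+1}\ominus V_j$, so the last assertion follows from (b) and~(c).
\end{proof}

All refinable spaces can be written down. Below $x=\sum_{i\ge0}x_ip^i$ is the
canonical expansion of $x\in\bZ_p$.

\begin{theorem}
\label{t-matrix}
Let $m\times m$ matrices $H_0,\dots,H_{p-1}$ and a vector $e\in\bC^m$, $e\ne0$,
satisfy
\begin{equation}
\label{masks}
\sum_kH_kH_k^*=I,\qquad \sum_kH_ke=p^{1/2}e.
\end{equation}
Then the vector-functions $\Phi_n(x)=p^{n/2}H_{x_0}\cdots H_{x_{n-1}}e$ converge
in $L^2(\bZ_p)$, and the components of the limit span a refinable space. Every
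refinable space of dimension $m$ arises in this way.
\end{theorem}

\begin{proof}
Write $H_w=H_{k_0}\cdots H_{k_{n-1}}$. By~\eqref{masks}, $P_n\Phi_{n+1}=\Phi_n$ and
$$
\|\Phi_n\|^2=\sum_{|w|=n}|H_we|^2\le|e|^2\tr\sum_{|w|=n}H_wH_w^*=m|e|^2.
$$
Hence $\Phi_n$ converges to some $\Phi$ with $\int\Phi=e\ne0$. From
$R_k\Phi_{n+1}=H_k\Phi_n$ we get $R_k\Phi=H_k\Phi$.

Conversely, let the components of a column $\Phi$ form an orthonormal basis of a
refinable space. Define $H_k$ by $R_k\Phi=H_k\Phi$ and put $e=\int\Phi$. Taking
Gram matrices and integrals in $\Phi=\sum_kS_kH_k\Phi$, we obtain~\eqref{masks}.
Since $R_w\Phi=H_w\Phi$, we have $P_n\Phi=\Phi_n$. So $\Phi_n\to\Phi$, and in
particular $e\ne0$.
\end{proof}

\begin{example}
The only refinable space of dimension $1$ is spanned by $\mathbf 1_{\bZ_p}$. It
gives the Haar MRA. For $0<t<1$ put $\rho(x)=\sum x_it^i$. Since
$\rho(k+px)=k+t\rho(x)$, the polynomials in $\rho$ of degree less than $m$ form a
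refinable space of dimension $m$. For $t=1/p$ this is the counterpart of Alpert's
construction~\cite{Al}.
\end{example}

\section{Localized wavelet systems}
\label{s3}

In this section $\Psi$ has rank $r$, generates a frame and satisfies
\begin{equation}
\label{moment}
\int_{\bQ_p}|x|_p\,|\Psi(x)|^2\,dx<\infty.
\end{equation}
Consider the part of the system that is centered in the unit disc. Its synthesis
operator is
$$
U_+:\ell^2(\bF,\bC^r)\to L^2(\bQ_p),\qquad
U_+c=\sum_{w,\nu}c_{w,\nu}S_w\psi^{(\nu)}.
$$
Write $U_+=L+K$, where $Lc=\mathbf 1_{\bZ_p}U_+c$. We regard $L$ as an operator
into $L^2(\bZ_p)$.

\begin{lemma}
\label{l-fred}
The operator $K$ is compact, and the range of $L$ is closed and has finite
codimension. If $\Psi$ generates a Riesz basis, then $L$ is a Fredholm operator.
\end{lemma}

\begin{proof}
By~\eqref{moment},
$$
\sigma:=\sum_{j\ge0}p^j\int_{|y|_p>p^j}|\Psi(y)|^2\,dy<\infty.
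$$
If $|w|=j$, the integral of $|S_w\psi|^2$ over $\bQ_p\setminus\bZ_p$ equals that of
$|\psi|^2$ over $\{|y|_p>p^j\}$. There are $p^j$ such words. So $K$ is a
Hilbert--Schmidt operator with squared norm $\sigma$.

To compare $L$ with the synthesis operator $U$ of the whole system, we use the disc
$\beta=p^{-1}+\bZ_p$ rather than $\bZ_p$. Let $J$ be the set of indices $(\nu,j,a)$
with $j\ge0$ and $p^ja\in\beta$. For these indices $p^ja=p^{-1}+k$ with
$0\le k<p^j$. Hence the corresponding functions are the $\tau S_w\psi^{(\nu)}$,
where $\tau$ is the shift by $p^{-1}$. With respect to the decompositions
$\ell^2(J)\oplus\ell^2(J^c)$ and $L^2(\beta)\oplus L^2(\bQ_p\setminus\beta)$,
$$
U=\begin{pmatrix}\tau L&K'\\ \tau K&L'\end{pmatrix}.
$$

We show that $K'$ is Hilbert--Schmidt too. Its squared norm is the sum over
$(\nu,j,a)\notin J$ of
$$
\int_\beta|\psi^{(\nu)}_{j,a}|^2=\int_{p^{-j}\beta-a}|\psi^{(\nu)}|^2.
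$$
Let $j\ge0$. The disc $p^{-j}\beta-a$ has radius $p^j$, and it contains $0$ only if
$p^ja\in\beta$. So the discs in question lie in $\{|y|_p>p^j\}$. A point $y$
belongs to at most $p^j$ of them, because the disc $p^{-j}\beta-y$ contains exactly
$p^j$ points of $I_p$. Thus the terms with $j\ge0$ contribute at most $\sigma$.
For $j=-n<0$, the discs $p^n\beta=p^{n-1}+p^n\bZ_p$ are pairwise disjoint subsets
of $\bZ_p$. Hence all the discs $p^n\beta-a$, $n\ge1$, $a\in I_p$, are pairwise
disjoint, and these terms contribute at most $\int|\Psi|^2$.

Since $U$ is surjective, its first row $(\tau L\ \ K')$ maps onto $L^2(\beta)$. A
compact perturbation of a surjection has closed range of finite codimension, so
this holds for $L$. If $U$ is invertible, its compact perturbation
$\tau L\oplus L'$ is Fredholm, and so is $L$.
\end{proof}

\begin{theorem}
\label{t-index}
If a vector-function $\Psi$ of rank $r$ generates a Riesz basis for $L^2(\bQ_p)$
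and satisfies~\eqref{moment}, then $r=-(p-1)\ind L$. In particular, $p-1$
divides~$r$.
\end{theorem}

\begin{proof}
Sorting the nonempty words by their first letter, we identify $\ell^2(\bF,\bC^r)$
with the orthogonal sum of $\bC^r$ and $p$ copies of $\ell^2(\bF,\bC^r)$. On the
$k$-th copy $L$ acts as
$$
\mathbf 1_{\bZ_p}S_kU_+=S_kL+\mathbf 1_{\bZ_p}S_kK.
$$
So $L$ is a compact perturbation of the operator
$$
(z,c_0,\dots,c_{p-1})\mapsto S_0Lc_0+\dots+S_{p-1}Lc_{p-1},\qquad z\in\bC^r.
$$
By~\eqref{cuntz}, the latter has index $r+p\ind L$. Hence $\ind L=r+p\ind L$.
\end{proof}

\section{Compactly supported wavelet frames}
\label{s4}

By~\eqref{split}, it is enough to treat generators supported on $\bZ_p$. A family
of $s\times r$ matrices $A_w$, $w\in\bF$, defines the convolution
$$
(\mathbf Ac)_u=\sum_{vw=u}A_wc_v,\qquad c\in\ell^2(\bF,\bC^r),
$$
where $vw$ is the concatenation of $v$ and $w$.

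\begin{theorem}
\label{t-frames}
A vector-function $\Psi$ of rank $r$ supported on $\bZ_p$ generates a frame for
$L^2(\bQ_p)$ if and only if
\begin{equation}
\label{expand}
\psi^{(\nu)}=\sum_{w\in\bF}\sum_{\mu=1}^s(A_w)_{\mu\nu}\,S_w\theta^{(\mu)},
\qquad\nu=1,\dots,r,
\end{equation}
where $\theta^{(1)},\dots,\theta^{(s)}$ are wavelet functions of a refinable space
$X$, and $\mathbf A$ is a bounded operator from $\ell^2(\bF,\bC^r)$ onto
$\ell^2(\bF,\bC^s)$. In this case:

{\rm(1)} the local MRA of $X$ is determined by $\Psi$, namely
$$
V_j^\perp=\overline{\lin}\,\{\psi^{(\nu)}_{l,a}:\ l\ge j,\ a\in I_p,\ 1\le\nu\le r\};
$$

{\rm(2)} $r\ge(p-1)\dim X$, with equality if and only if the frame is a Riesz
basis;

{\rm(3)} the frame is an orthonormal basis if and only if $A_\varnothing$ is
unitary and $A_w=0$ for $w\ne\varnothing$.
\end{theorem}

\begin{proof}
Suppose that $\Psi$ generates a frame. Here $L=U_+$. By Lemma~\ref{l-fred}, its
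range $Y$ is closed and $X=L^2(\bZ_p)\ominus Y$ is finite-dimensional. Since
$S_kY\subset Y$, we have $R_kX\subset X$. For every $j\ge0$,
$$
\sum_{|w|=j}|\langle\mathbf 1_{\bZ_p},S_w\psi^{(\nu)}\rangle|^2
=\Big|\int\psi^{(\nu)}\Big|^2.
$$
The upper frame bound therefore forces $\int\psi^{(\nu)}=0$. Thus
$\mathbf 1_{\bZ_p}\in X$, and $X$ is refinable. By Theorem~\ref{t-mra}, the
$S_w\theta^{(\mu)}$ form an orthonormal basis for $Y$, which gives~\eqref{expand}.
Since $S_vS_w=S_{vw}$, the operator $L$ written in this basis is $\mathbf A$. So
$\mathbf A$ is bounded and surjective.

Conversely, assume~\eqref{expand} with $\mathbf A$ bounded and surjective. Then
$\{S_w\psi^{(\nu)}\}$ is a frame for $L^2(\bZ_p)\ominus X$ with some bounds $A,B$.
By~\eqref{split}, the functions $\psi^{(\nu)}_{l,a}$ with $l\ge0$ are the
$I_p$-shifts of the elements of this frame. Different shifts live on disjoint
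discs, so these functions form a frame for $V_0^\perp$ with the same bounds. By
dilation we obtain (1), together with
$$
A\|f-Q_jf\|^2\le\sum_{l\ge j}\sum_{a,\nu}|\langle f,\psi^{(\nu)}_{l,a}\rangle|^2
\le B\|f\|^2,\qquad f\in L^2(\bQ_p),
$$
where $Q_j$ is the orthogonal projection onto $V_j$. As $j\to-\infty$ we have
$Q_jf\to0$. So the whole system is a frame.

Let us prove (2). Since $(\mathbf Ac)_\varnothing=A_\varnothing c_\varnothing$, the
matrix $A_\varnothing$ is surjective, whence $r\ge s=(p-1)\dim X$. If the frame is
a Riesz basis, then $L$ is injective and $\ind L=-\dim X$. So $r=s$ by
Theorem~\ref{t-index}. Now let $r=s$, so that $A_\varnothing$ is invertible. If
$c\ne0$ and $v$ is a shortest word with $c_v\ne0$, then
$(\mathbf Ac)_v=A_\varnothing c_v\ne0$. Hence $\mathbf A$ is invertible, and
$\{S_w\psi^{(\nu)}\}$ is a Riesz basis for $L^2(\bZ_p)\ominus X$. As above, the
functions $\psi^{(\nu)}_{l,a}$, $l\ge j$, form a Riesz basis for $V_j^\perp$ with
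bounds independent of $j$. So the whole system is a Riesz basis.

If it is orthonormal, then $r=s$ and $\mathbf A$ is unitary. From
$\mathbf A\mathbf A^*=I$ we get $A_\varnothing A_\varnothing^*=I$, and from
$\mathbf A^*\mathbf A=I$ we get $\sum_wA_w^*A_w=I$. Hence $A_\varnothing$ is
unitary and the other $A_w$ vanish. The converse in (3) is contained in
Theorem~\ref{t-mra}.
\end{proof}

\begin{corollary}
\label{c-frames}
Let a vector-function of rank $r$ supported on $B_N(0)$, $N\ge0$, generate a frame.
Then the spaces
$$
V_j=\{\psi^{(\nu)}_{l,a}:\ l\ge j+N,\ a\in I_p,\ 1\le\nu\le r\}^\perp
$$
form a local MRA of multiplicity at most $p^Nr/(p-1)$, with equality exactly for
Riesz bases. Every compactly supported orthonormal wavelet basis is generated by
wavelet functions of a refinable space.
\end{corollary}

The proof consists in applying Theorem~\ref{t-frames} to the $p^Nr$ functions
$S_w\psi^{(\nu)}$, $|w|=N$.

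\begin{example}
The part of $\mathbf A$ formed by the words of length $j$ has norm
$\alpha_j=\|\sum_{|w|=j}A_w^*A_w\|^{1/2}$. So~\eqref{expand} gives a frame, for any
refinable space, whenever $A_\varnothing A_\varnothing^*\ge\alpha^2I$ for some
$\alpha>\sum_{j\ge1}\alpha_j$. Such frames are in general not orthogonal between
different scales, unlike those of~\cite{AES}.
\end{example}

\section{Frames generated by test functions}
\label{s5}

For test functions the frame property reduces to linear algebra. In view
of~\eqref{split}, we may assume that all $\psi^{(\nu)}$ belong to $\cD_0^n$ for some
$n\ge1$. We also assume that $\int\psi^{(\nu)}=0$, which was shown above to be
necessary. Consider two Hermitian forms on $\cD_0^n$:
$$
q_\Psi(h)=\sum_\nu|\langle h,\psi^{(\nu)}\rangle|^2,\qquad
q_0(h)=\|P_1h-P_0h\|^2.
$$
We call a Hermitian form on a subspace of $L^2(\bZ_p)$ \emph{reduced} if its value
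does not change when a constant is added to the argument. Both $q_\Psi$ and $q_0$
are reduced.

\begin{theorem}
\label{t-lmi}
Let $\lambda\ge0$ and $q=q_\Psi-\lambda q_0$. The inequality
\begin{equation}
\label{lower}
\sum_{\nu,j,a}|\langle f,\psi^{(\nu)}_{j,a}\rangle|^2\ge\lambda\|f\|^2
\qquad\forall f\in L^2(\bQ_p)
\end{equation}
holds if and only if there is a reduced Hermitian form $Z$ on $\cD_0^{n-1}$ such
that
\begin{equation}
\label{lmi}
q(h)\ge Z(P_{n-1}h)-\sum_{k=0}^{p-1}Z(R_kh)\qquad\forall h\in\cD_0^n.
\end{equation}
The inequality opposite to~\eqref{lower} is characterized in the same way, with
$q=\lambda q_0-q_\Psi$.
\end{theorem}

\begin{proof}
For $f\in L^2(\bQ_p)$ put $f^{j,a}(y)=p^{-j/2}f(p^j(a+y))$, $y\in\bZ_p$. Then
$$
\langle f,\psi^{(\nu)}_{j,a}\rangle=\langle P_nf^{j,a},\psi^{(\nu)}\rangle,
\qquad R_kP_nf^{j,a}=P_{n-1}f^{j+1,(a+k)/p},
$$
and for $l\ge1$
\begin{equation}
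\label{haar}
\sum_{j,a}\|P_lf^{j,a}-P_0f^{j,a}\|^2=\sum_j\|P_{j+l}f-P_jf\|^2=l\|f\|^2.
\end{equation}
A reduced form on $\cD_0^l$ is bounded in modulus by $C\|h-P_0h\|^2$. So all the
series below converge absolutely, with sums bounded by $C'\|f\|^2$.
By~\eqref{haar} with $l=1$, in both cases the inequality to be characterized reads
\begin{equation}
\label{pos}
\sum_{j,a}q(P_nf^{j,a})\ge0\qquad\forall f\in L^2(\bQ_p).
\end{equation}

Assume~\eqref{lmi}. Substitute $h=P_nf^{j,a}$ and sum over $j$ and $a$. The
right-hand sides cancel, and we get~\eqref{pos}.

Conversely, assume~\eqref{pos}. Define a bounded reduced form on $L^2(\bZ_p)$ by
$$
G(f)=\sum_{w\in\bF}q(P_nR_wf).
$$
For $f\in L^2(\bZ_p)$, the sum~\eqref{pos} consists of $G(f)$ and the terms with
$j<0$, $a=0$. Those terms depend only on $P_{n-1}f$, and they vanish if
$P_{n-1}f=0$. Hence $G\ge0$ on the kernel of $P_{n-1}$, and
\begin{equation}
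\label{storage}
Z(g)=\inf\{G(f):\ f\in L^2(\bZ_p),\ P_{n-1}f=g\},\qquad g\in\cD_0^{n-1},
\end{equation}
is finite. If $G(f)$ is replaced by $G(f)+\varepsilon\|f\|^2$ with $\varepsilon>0$,
the infimum is attained at a point depending linearly on $g$, so it is a Hermitian
form in $g$. These forms converge to $Z$ as $\varepsilon\to0$. Thus $Z$ is a
Hermitian form, and it is reduced because $G$ is.

Given $h\in\cD_0^n$, take any $f_k\in L^2(\bZ_p)$ with $P_{n-1}f_k=R_kh$ and put
$f=\sum_kS_kf_k$. Then $P_nf=h$, and so
$$
Z(P_{n-1}h)\le G(f)=q(h)+\sum_kG(f_k).
$$
Taking the infimum over the $f_k$, we obtain~\eqref{lmi}.
\end{proof}

Condition~\eqref{lmi} is a linear matrix inequality of order $p^n$ in the unknowns
$\lambda$ and $Z$. So both optimal frame bounds are values of finite semidefinite
programs.

\begin{remark}
The Riesz property is decided by the same inequality. Let $\Psi$ generate a frame
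and take $q=q_\Psi$. Summing~\eqref{lmi} over $h=P_nR_wf$, $w\in\bF$, we see that
\eqref{storage} is its largest solution. Now $G(f)=\|L^*f\|^2$ is comparable to the
squared distance from $f$ to $X$, so the null space of this solution is $P_{n-1}X$.
If $f\in X$ and $P_{n-1}f=0$, then all frame coefficients of $f$ vanish, whence
$f=0$. Thus the null space has dimension $\dim X$. By Theorem~\ref{t-frames}, the
frame is a Riesz basis exactly when this dimension is $r/(p-1)$.
\end{remark}

\section{Construction of wavelet bases}
\label{s6}

We now show that~\eqref{moment} cannot be weakened. The elements of $I_p$ are also
real numbers lying in $[0,1)$, and $\chi_p(t)=e^{2\pi it}$ for $t\in\bZ[1/p]$. So a
frequency $\gamma\in\bZ[1/p]$ which is small as a real number is almost invisible
to the shifts $I_p$, however large $|\gamma|_p$ may be.

\begin{lemma}
\label{l-perturb}
Let $\delta>0$ and $\eta=e^{2\pi\delta}-1<1$. Suppose that
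$\gamma:\bZ_p\to\bZ[1/p]\cap[0,\delta]$ is measurable and that
$\xi\mapsto\xi+\gamma(\xi)$ is a bijection of $\bZ_p$ onto a set $\Omega$. Then
$\{\chi_p(a\,\cdot):a\in I_p\}$ is a Riesz basis for $L^2(\Omega)$ with bounds
$(1-\eta)^2$ and $(1+\eta)^2$.
\end{lemma}

\begin{proof}
The bijection is a translation on each of countably many pieces, so it preserves
the measure. It carries our system to the functions
$\chi_p(a\xi)e^{2\pi ia\gamma(\xi)}$ on $\bZ_p$. The functions $\chi_p(a\xi)$ form
an orthonormal basis for $L^2(\bZ_p)$. For a finite sequence $c$ we have
$$
\sum_ac_a\chi_p(a\xi)\big(e^{2\pi ia\gamma(\xi)}-1\big)
=\sum_{l\ge1}\frac{(2\pi i\gamma(\xi))^l}{l!}\sum_aa^lc_a\chi_p(a\xi).
$$
Since $0\le a<1$, the norm of the right-hand side is at most $\eta\|c\|$. So the
synthesis operator is within distance $\eta<1$ of a unitary operator.
\end{proof}

\begin{theorem}
\label{t-exist}
Let $r\ge1$ and $0<\varepsilon<1$. There is a vector-function $\Psi$ of rank $r$
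that generates a Riesz basis for $L^2(\bQ_p)$ with bounds $1-\varepsilon$ and
$1+\varepsilon$, such that each $\widehat{\psi^{(\nu)}}$ is the characteristic
function of a set and $|\Psi(x)|\le C(1+|x|_p)^{-1}$. Moreover, one can arrange
either of the following:

{\rm(1)} $\Psi$ is band-limited;

{\rm(2)} $\int\omega(|x|_p)|\Psi(x)|^2dx<\infty$, where
$\omega:[0,\infty)\to[0,\infty)$ is a prescribed nondecreasing function with
$\liminf_{t\to\infty}\omega(t)/t=0$.
\end{theorem}

\begin{proof}
Fix $\delta>0$ so small that $\eta<1$ and both bounds in Lemma~\ref{l-perturb} lie
in $[1-\varepsilon,1+\varepsilon]$. Put
$$
F_\nu=1+p^{\nu-1}+p^r\bZ_p\quad(2\le\nu\le r),\qquad
E_0=p\bZ_p\cup F_2\cup\dots\cup F_r.
$$
The $F_\nu$ are pairwise disjoint discs in the unit sphere $\{|\xi|_p=1\}$, and
$E_0$ does not meet $1+p^r\bZ_p$. For $i\ge1$ we choose positive integers
$u_i\equiv1\pmod{p^r}$ and $k_i\ge r$ with $\gamma_i:=u_ip^{-k_i}\le\delta$, and set
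$$
E_i=u_i+p^{k_i}E_{i-1}\subset1+p^r\bZ_p,\qquad n_i=r+k_1+\dots+k_i,\qquad n_0=r.
$$
The choice is made so that the sets $E_0,E_1,\dots$ are pairwise disjoint.

For (1), take $u_i=1$ and $k_i=k$ with $k$ large. Then $E_i$ is the image of $E_0$
under the $i$-th iterate of the injective map $\xi\mapsto1+p^k\xi$. This map sends
$\bZ_p$ into $\bZ_p\setminus E_0$, so the $E_i$ are disjoint.

For (2), take $u_i=1+p^{r+i}$. By the monotonicity of $\omega$, we have
$\liminf_n\omega(p^n)p^{-n}=0$. So we can successively choose $k_i>r+i$ so large
that $\gamma_i\le\delta$ and
\begin{equation}
\label{sparse}
\omega(p^{n_i})p^{-n_i}\le4^{-i}.
\end{equation}
The sets $E_i$ are disjoint because $|\xi-1|_p=p^{-r-i}$ on $E_i$ for $i\ge1$.

In both cases let $E=\bZ_p\setminus\bigcup_{i\ge0}E_i$, and define
$$
\Omega_1=E\cup\bigcup_{i\ge1}p^{-k_i}E_i,\qquad
\Omega_\nu=p^{-r}F_\nu\quad(2\le\nu\le r),\qquad
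\widehat{\psi^{(\nu)}}=\mathbf 1_{\Omega_\nu}.
$$
The unit sphere is the disjoint union of $E$, $F_2,\dots,F_r$ and $E_1,E_2,\dots$.
Each of these pieces is used, after a dilation, exactly once in
$\Omega_1,\dots,\Omega_r$. Therefore the sets $p^{-j}\Omega_\nu$, $j\in\bZ$,
$1\le\nu\le r$, form a partition of $\bQ_p\setminus\{0\}$.

Next, $p^{-k_i}E_i=E_{i-1}+\gamma_i$. So $\Omega_1$ satisfies the hypothesis of
Lemma~\ref{l-perturb}, with $\gamma=0$ on $E$ and $\gamma=\gamma_i$ on $E_{i-1}$.
For $\nu\ge2$, the set $\Omega_\nu$ is a disc of radius $1$, and the functions
$\chi_p(a\,\cdot)$ form an orthonormal basis for $L^2(\Omega_\nu)$. Since
$$
\widehat{\psi^{(\nu)}_{j,a}}(\xi)
=p^{-j/2}\chi_p(ap^j\xi)\,\mathbf 1_{\Omega_\nu}(p^j\xi),
$$
for fixed $\nu$ and $j$ these transforms form a Riesz basis for
$L^2(p^{-j}\Omega_\nu)$ with bounds $1\pm\varepsilon$. The space $L^2(\bQ_p)$ is
the orthogonal sum of these subspaces. So $\Psi$ generates a Riesz basis with the
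same bounds. In case (1) all the $\Omega_\nu$ lie in $B_k(0)$.

It remains to estimate the decay. For $\nu\ge2$ we have
$|\psi^{(\nu)}|=\mathbf 1_{\bZ_p}$. Further,
$$
\psi^{(1)}=\mathbf 1_{\bZ_p}+\sum_{i\ge0}g_i,\qquad
\widehat{g_i}=\mathbf 1_{E_i+\gamma_{i+1}}-\mathbf 1_{E_i}.
$$
The set $E_i$ is a union of at most $p^r$ discs of radius $p^{-n_i}$. Hence $g_i$
is supported on $B_{n_i}(0)$ and $|g_i|\le2p^{r-n_i}$. Summing over the $i$ with
$p^{n_i}\ge|x|_p$, we get $|\psi^{(1)}(x)|\le C(1+|x|_p)^{-1}$. In case (2),
\eqref{sparse} gives
$$
\int\omega(|x|_p)|g_i(x)|^2dx\le4p^{2r}4^{-i},\qquad i\ge1,
$$
and the Minkowski inequality completes the proof.
\end{proof}

\begin{example}
Let $r=1$ and $p^k\ge10$, so that $e^{2\pi p^{-k}}<2$. Put
$b_i=(p^{ki}-1)/(p^k-1)$. Then $E_i=b_i+p^{ki+1}\bZ_p$ in case (1), and the single
function
$$
\psi(x)=\mathbf 1_{\bZ_p}(x)+\big(\chi_p(-p^{-k}x)-1\big)
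\sum_{i\ge0}p^{-ki-1}\chi_p(-b_ix)\,\mathbf 1_{B_{ki+1}(0)}(x)
$$
generates a Riesz basis for $L^2(\bQ_p)$. Its bounds are $1+O(p^{-k})$.
\end{example}

\begin{corollary}
\label{c-sharp}
Let $r\ge1$ and let $\omega:[0,\infty)\to[0,\infty)$ be nondecreasing. A wavelet
Riesz basis for $L^2(\bQ_p)$ with $r$ generators satisfying
$\int\omega(|x|_p)|\Psi(x)|^2dx<\infty$ exists if and only if
$$
p-1\ \text{ divides }\ r\qquad\text{or}\qquad
\liminf_{t\to\infty}\frac{\omega(t)}{t}=0.
$$
\end{corollary}

\begin{proof}
If the lower limit is positive, then~\eqref{moment} holds and
Theorem~\ref{t-index} applies. If it is zero, we use Theorem~\ref{t-exist}. If
$p-1$ divides $r$, we start with the $p-1$ Haar wavelets and repeatedly replace one
generator $\psi$ by $S_0\psi,\dots,S_{p-1}\psi$. Each step raises the rank by $p-1$
and, by~\eqref{split}, keeps the basis unchanged.
\end{proof}

\begin{remark}
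\label{r-open}
For $p>2$ and $r=1$, the bounds in Theorem~\ref{t-exist}\,(1) cannot both equal
$1$, by the theorem of~\cite{ES2}. For orthonormal bases, the divisibility of the
rank by $p-1$ thus holds for band-limited generators and, by
Theorem~\ref{t-index}, for generators satisfying~\eqref{moment}. We have not been
able to decide whether it holds for every orthonormal wavelet basis.
Theorem~\ref{t-exist} shows that a proof would have to use exact orthogonality in
an essential way.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AES} S.~Albeverio, S.~Evdokimov, M.~Skopina, \emph{$p$-Adic
multiresolution analysis and wavelet frames}, arXiv:0802.1079; J. Fourier Anal.
Appl. \textbf{16} (2010), 693--714.

\bibitem{AES2} S.~Albeverio, S.~Evdokimov, M.~Skopina, \emph{$p$-Adic nonorthogonal
wavelet bases}, Proc. Steklov Inst. Math. \textbf{265} (2009), 1--12.

\bibitem{Al} B.~K.~Alpert, \emph{A class of bases in $L^2$ for the sparse
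representation of integral operators}, SIAM J. Math. Anal. \textbf{24} (1993),
246--262.

\bibitem{Au} P.~Auscher, \emph{Solution of two problems on wavelets}, J. Geom.
Anal. \textbf{5} (1995), 181--236.

\bibitem{BB} J.~J.~Benedetto, R.~L.~Benedetto, \emph{A wavelet theory for local
fields and related groups}, J. Geom. Anal. \textbf{14} (2004), 423--456.

\bibitem{BJ} O.~Bratteli, P.~E.~T.~Jorgensen, \emph{Isometries, shifts, Cuntz
algebras and multiresolution wavelet analysis of scale $N$}, Integral Equations
Operator Theory \textbf{28} (1997), 382--443.

\bibitem{Cu} J.~Cuntz, \emph{$K$-theory for certain $C^*$-algebras}, Ann. of Math.
\textbf{113} (1981), 181--197.

\bibitem{DLS} X.~Dai, D.~R.~Larson, D.~M.~Speegle, \emph{Wavelet sets in
$\mathbb R^n$}, J. Fourier Anal. Appl. \textbf{3} (1997), 451--456.

\bibitem{DE} R.~J.~Duffin, J.~J.~Eachus, \emph{Some notes on an expansion theorem
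of Paley and Wiener}, Bull. Amer. Math. Soc. \textbf{48} (1942), 850--855.

\bibitem{Ev} S.~Evdokimov, \emph{On non-compactly supported $p$-adic wavelets},
J. Math. Anal. Appl. \textbf{443} (2016), 1260--1266.

\bibitem{ES1} S.~Evdokimov, M.~Skopina, \emph{$2$-Adic wavelet bases}, Proc.
Steklov Inst. Math. \textbf{266}, suppl.~1 (2009), S143--S154.

\bibitem{ES2} S.~Evdokimov, M.~Skopina, \emph{On orthogonal $p$-adic wavelet
bases}, J. Math. Anal. Appl. \textbf{424} (2015), 952--965.

\bibitem{KS} E.~J.~King, M.~A.~Skopina, \emph{On biorthogonal $p$-adic wavelet
bases}, J. Math. Sci. \textbf{234} (2018), 158--169.

\bibitem{Ko} S.~V.~Kozyrev, \emph{Wavelet theory as $p$-adic spectral analysis},
Izv. Math. \textbf{66} (2002), 367--376.

\bibitem{Le} P.-G.~Lemari\'e-Rieusset, \emph{Existence de ``fonction-p\`ere'' pour
les ondelettes \`a support compact}, C. R. Acad. Sci. Paris S\'er. I Math.
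\textbf{314} (1992), 17--19.

\bibitem{LV} S.~Lukomskii, A.~Vodolazov, \emph{$p$-Adic tight wavelet frames},
arXiv:2203.06352.

\bibitem{Ma} S.~Mallat, \emph{Multiresolution approximations and wavelet
orthonormal bases of $L^2(\mathbb R)$}, Trans. Amer. Math. Soc. \textbf{315}
(1989), 69--87.

\bibitem{Me} Y.~Meyer, \emph{Wavelets and operators}, Cambridge University Press,
1992.

\bibitem{MX} C.~A.~Micchelli, Y.~Xu, \emph{Using the matrix refinement equation for
the construction of wavelets on invariant sets}, Appl. Comput. Harmon. Anal.
\textbf{1} (1994), 391--401.

\bibitem{Po} G.~Popescu, \emph{Multi-analytic operators on Fock spaces}, Math. Ann.
\textbf{303} (1995), 31--46.

\bibitem{SS} V.~M.~Shelkovich, M.~Skopina, \emph{$p$-Adic Haar multiresolution
analysis and pseudo-differential operators}, J. Fourier Anal. Appl. \textbf{15}
(2009), 366--393.

\bibitem{VVZ} V.~S.~Vladimirov, I.~V.~Volovich, E.~I.~Zelenov, \emph{$p$-Adic
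analysis and mathematical physics}, World Scientific, 1994.

\bibitem{Wi} J.~C.~Willems, \emph{Least squares stationary optimal control and the
algebraic Riccati equation}, IEEE Trans. Automat. Control \textbf{16} (1971),
621--634.

\end{thebibliography}

\end{document}
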